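\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conclusion}[theorem]{Conclusion}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{choice}[theorem]{Choice}
\newtheorem{construction}[theorem]{Construction}

\newcommand{\cf}{\operatorname{cf}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\Rang}{\operatorname{Rang}}
\newcommand{\bt}{\mathbf t}
\newcommand{\bs}{\mathbf s}
\newcommand{\wt}{\mathbf m}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\cat}{{}^\frown}

\begin{document}

\title[EF equivalent models for trees]{EF equivalent non-isomorphic models for trees, in every cardinality}
\author{Claude}
\date{Autonomous unpublished manuscript}

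\begin{abstract}
We prove in ZFC that for every tree $T$ of cardinality $\aleph_1$ with no uncountable branch there are non-isomorphic models of cardinality $\aleph_1$ which are equivalent for the Ehrenfeucht--Fra\"\i ss\'e game timed by $T$. More generally, for every infinite $\lambda$ and every such game timed by a tree with at most $\lambda$ nodes, either the anti-isomorphism player can name $\lambda$ elements in one play, or there are $2^\lambda$ rigid, pairwise non-embeddable, pairwise equivalent models of cardinality $\lambda$. In particular, $L_{\infty,\lambda}$-equivalent non-isomorphic models of cardinality $\lambda$ exist whenever $\cf(\lambda)>\aleph_0$.
\end{abstract}

\maketitle

\section{Introduction}

Answering a question of Tuuri, Shelah \cite{Sh907} proved in ZFC that in every regular uncountable cardinality $\lambda$ there are two non-isomorphic models which are equivalent for the Ehrenfeucht--Fra\"\i ss\'e game of each fixed length $\zeta<\lambda$. The winning strategy there depends on knowing $\zeta$ in advance. A more demanding game lets the anti-isomorphism player climb a tree, and stops only when he can climb no further. Ben-Neria, Kivim\"aki, Magidor and V\"a\"an\"anen \cite{BKMV} state the following as open.

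\begin{question}\label{q1}
Let $T$ be a tree of cardinality $\aleph_1$ with no uncountable branch. Are there non-isomorphic models of cardinality $\aleph_1$ which are equivalent for the game timed by $T$?
\end{question}

Hyttinen and Tuuri \cite{HT} gave a positive answer under CH, and proved the parallel for uncountable $\lambda=\lambda^{<\lambda}$. Continuing \cite{Sh836}, Havlin and Shelah \cite{HvSh} proved the parallel when $\lambda=\lambda^{\aleph_0}$ or $\cf(\lambda)>\beth_\omega$, with restrictions on the size of the moves for singular $\lambda$. None of these results applies when $\aleph_0<\lambda<2^{\aleph_0}$.

For singular $\lambda$ there is a question already for the game of length $\omega$, if fewer than $\lambda$ elements may be chosen in each move.

\begin{question}\label{q2}
Let $\lambda>\cf(\lambda)>\aleph_0$. Are there $L_{\infty,\lambda}$-equivalent non-isomorphic models of cardinality $\lambda$?
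\end{question}

Shelah obtained such models when $\lambda=\lambda^{\aleph_0}$ in \cite{Sh188}. In \cite[Ch.~II, \S7]{Shg} he obtained them when $\cf(\lambda)>\aleph_1$, and when $\cf(\lambda)=\aleph_1$ under a weak pcf hypothesis; see the section on model theory in \cite{ShE12}. For $\cf(\lambda)=\aleph_0$ there are none, by Chang \cite{Ch}.

We answer both questions positively in ZFC. Both answers are cases of Theorem \ref{main}, which covers every infinite $\lambda$ and every tree with at most $\lambda$ nodes, under a condition that is also necessary. Compared with \cite{Sh907}, fixed lengths are replaced by trees, singular cardinals are included, and moves of any size $<\lambda$ are allowed for inaccessible $\lambda$ too. We also get $2^\lambda$ rigid, pairwise non-embeddable models in a finite vocabulary.

Several ingredients come from earlier work. Abelian groups without a distinguished zero are used in \cite{Sh836,HvSh,Sh907}. Adding elements which force an automorphism to move only finitely many coordinates in a given set is the main idea of \cite{Sh907}. In the form used here it is an infinite version of the construction of Cai, F\"urer and Immerman \cite{CFI}. From \cite{HvSh} we take the idea of cutting an ordinal into intervals during the play (several ordinals, with unbounded last intervals, in the singular case), and the stabilization of the sizes of finite supports. What is new is the choice of the equations, mainly \ref{reg}(c) and \ref{sing}(d),(e). They recover a branch from variables which record only finitely many nodes and ordinals, and this is why no cardinal arithmetic is needed.

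Two refinements known under extra hypotheses are not treated here: models of a prescribed unstable theory, as in \cite{HT}, and the trees of cardinality $>\lambda$ considered in \cite{HvSh} for $\lambda=\lambda^{\aleph_0}$.

\begin{definition}\label{game}
Let $\lambda$ be an infinite cardinal.

1) A \emph{tree} is a partial order in which the predecessors of each node $t$ are well ordered. Their order type is $\hgt(t)$. There may be many roots, and limits need not be unique.

2) A \emph{$\lambda$-clock} is a pair $\bt=(T,\wt)$, where $T$ is a tree, $|T|\le\lambda$, and $\wt$ assigns to each node $t$ a cardinal $\wt(t)$ with $2\le\wt(t)\le\lambda$, its \emph{weight}.

3) For models $M,N$ of the same (finitary) vocabulary, the game $\Game_\bt(M,N)$ has two players, AIS and ISO. In move $\xi$:
\begin{enumerate}
\item[(a)] AIS chooses a node $t_\xi$ strictly above $t_\eta$ for all $\eta<\xi$, and sets $u_\xi\subseteq M$, $u'_\xi\subseteq N$ with $|u_\xi|+|u'_\xi|<\wt(t_\xi)$;
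\item[(b)] ISO chooses a partial isomorphism $f_\xi\supseteq\bigcup_{\eta<\xi}f_\eta$ from $M$ to $N$ with $u_\xi\subseteq\Dom(f_\xi)$ and $u'_\xi\subseteq\Rang(f_\xi)$.
\end{enumerate}
The first player without a legal move loses. A player \emph{wins a game} if that player has a winning strategy in it. The models are \emph{$\bt$-equivalent} if ISO wins $\Game_\bt(M,N)$.

4) The clock is \emph{short} if $\sum_{t\in b}\nu_t<\lambda$ whenever $b\subseteq T$ is a chain and $\nu_t<\wt(t)$ is a cardinal for each $t\in b$.
\end{definition}

\begin{theorem}\label{main}
Let $\lambda$ be an infinite cardinal and $\bt$ a short $\lambda$-clock. There are models $M_S$, for $S\subseteq\lambda$, of cardinality $\lambda$, in a vocabulary with two unary and three binary predicates, such that:
\begin{enumerate}
\item[(a)] any two of them are $\bt$-equivalent;
\item[(b)] if $f$ embeds $M_S$ into $M_{S'}$, then $S=S'$ and $f$ is the identity.
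\end{enumerate}
\end{theorem}

Shortness cannot be dropped, and if $2^\lambda=\lambda^+$ then the bound $|T|\le\lambda$ cannot be raised:

\begin{observation}
1) If the $\lambda$-clock $\bt$ is not short, then $\bt$-equivalent models of cardinality $\lambda$ are isomorphic.

2) There is a tree with at most $2^\lambda$ nodes and no chain of cardinality $\lambda$ such that, already with all weights equal to $2$, equivalent models of cardinality $\lambda$ in a finite vocabulary are isomorphic.
\end{observation}

\begin{proof}
1) AIS runs through a chain witnessing the failure of shortness and names all the elements of both models. The union of the replies of ISO is an isomorphism.

2) Given a non-isomorphic pair with universe $\lambda$, list the elements of the two models in order type $\lambda$. Consider the sequences of length $<\lambda$ which assign partners to an initial segment of this list so as to define a partial isomorphism. They form a tree with at most $2^\lambda$ nodes and no chain of cardinality $\lambda$. AIS wins with this tree: he follows the list, and takes as his node the sequence of partners chosen so far. Now take the disjoint union of these trees over all pairs, of which there are at most $2^\lambda$ up to renaming the symbols.
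\end{proof}

\section{Models from parity systems}

In this section we reduce Theorem \ref{main} to a problem on linear equations over $\mathbb Z_2=\mathbb Z/2\mathbb Z$. We write $\chi_a$ for the characteristic function of a set $a$, with values in $\mathbb Z_2$, and $\sd$ for symmetric difference.

\begin{definition}\label{system}
1) A \emph{parity system} $\bs$ consists of a set $I$ of \emph{variables} and a set $J$ of \emph{conditions}. Each $c\in J$ has a \emph{scope} $X_c\subseteq I$ and is declared \emph{odd}, \emph{even} or \emph{free}. We demand $I=\bigcup_{c\in J}X_c$. The \emph{size} of $\bs$ is $|I|+|J|$.

2) A set $Z\subseteq I$ \emph{satisfies} $c$ if $Z\cap X_c$ is finite and, when $c$ is odd or even, $|Z\cap X_c|$ is odd or even respectively. So a free condition demands only finiteness. A \emph{solution} is a set satisfying all the conditions.

3) For a $\lambda$-clock $\bt$, the game $\Game_\bt(\bs)$ is played as follows. In move $\xi$, AIS chooses a node $t_\xi$ strictly above his earlier nodes, and $C_\xi\subseteq J$ with $|C_\xi|<\wt(t_\xi)+\aleph_0$. Then ISO chooses $Z_\xi\subseteq I$ which satisfies every $c\in C_\xi$ and such that
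\[
\eta<\xi,\ c\in C_\eta\quad\Longrightarrow\quad Z_\xi\cap X_c=Z_\eta\cap X_c .
\]
The first player without a legal move loses.
\end{definition}

We quote one result, due to Vop\v enka, Pultr and Hedrl\'\i n \cite{VPH}. If one cares only about isomorphisms rather than embeddings, a well ordering can be used instead.

\begin{fact}\label{rigidrel}
On every set $D$ there is a binary relation $Q$ such that the identity is the only function $g:D\to D$ satisfying $(x,y)\in Q\Rightarrow(g(x),g(y))\in Q$.
\end{fact}

\begin{construction}\label{model}
Let $\bs$ be a parity system of size $\le\lambda$. Put $V=\lambda\times{}^{\omega>}I$ and $K=V\times J$. For $v=(\alpha,w)\in V$ and $x\in I$ let $v\cat x=(\alpha,w\cat\langle x\rangle)$. For $k=(v,c)\in K$ let
\[
Y_k=\begin{cases}
\{v\cat x:x\in X_c\}\cup\{v\}&\text{if $c$ is odd,}\\
\{v\cat x:x\in X_c\}&\text{otherwise.}
\end{cases}
\]
Let $G_k$ consist of all finite subsets of $Y_k$ if $c$ is free, and of the finite subsets of even cardinality otherwise. It is a group under $\sd$. We define a model $M$.

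(A) Its universe is the union of the following sets, which we regard as pairwise disjoint: $V$, $K$, the sets $A_v=\{v\}\times\mathbb Z_2$ for $v\in V$, and the sets $B_k=\{k\}\times G_k$ for $k\in K$.

(B) Its relations are:
\begin{enumerate}
\item[(a)] $P=V\cup K$;
\item[(b)] a binary relation $Q$ on $P$ as in Fact \ref{rigidrel};
\item[(c)] $E=\{(v,a):v\in V,\ a\in A_v\}\cup\{(k,b):k\in K,\ b\in B_k\}$;
\item[(d)] $R=\{((k,g),(v,\chi_g(v))):k\in K,\ g\in G_k,\ v\in Y_k\}$.
\end{enumerate}

(C) For $S\subseteq\lambda$, the model $M_S$ is the expansion of $M$ by a unary predicate interpreted as
\[
U_S=\{((\alpha,\langle\rangle),\chi_S(\alpha)):\alpha<\lambda\}.
\]
All these models have cardinality $\lambda$.
\end{construction}

\begin{claim}\label{rigid}
If $\bs$ has no solution, then the identity is the only embedding of $M$ into $M$.
\end{claim}

\begin{proof}
Let $f$ be an embedding. It preserves $P$ and $Q$, so it is the identity on $P$. It preserves $E$, so it maps each $A_v$ and each $B_k$ into itself. As $f$ is one to one, there is $W\subseteq V$ such that $f(v,\ell)=(v,\ell+\chi_W(v))$ for all $v,\ell$.

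If $f(k,g)=(k,g')$, then preservation of $R$ gives $\chi_{g'}(v)=\chi_g(v)+\chi_W(v)$ for all $v\in Y_k$. Thus
\[
f(k,g)=(k,g\sd(W\cap Y_k)).
\]
Taking $g=\emptyset$ we get $W\cap Y_k\in G_k$ for every $k\in K$.

Suppose $v\in W$, and let $Z=\{x\in I:v\cat x\in W\}$. For each $c\in J$, the statement $W\cap Y_{(v,c)}\in G_{(v,c)}$ says precisely that $Z$ satisfies $c$. So $Z$ is a solution, a contradiction. Hence $W=\emptyset$ and $f$ is the identity.
\end{proof}

\begin{claim}\label{transfer}
If ISO wins $\Game_\bt(\bs)$, then $M_S$ and $M_{S'}$ are $\bt$-equivalent for all $S,S'\subseteq\lambda$.
\end{claim}

\begin{proof}
For $x\in I$ fix $c_x\in J$ with $x\in X_{c_x}$. For $v=(\alpha,w)\in V$ and $k=(v,c)\in K$ define the finite sets
\[
C(v)=\{c_x:x\in\Rang(w)\},\qquad C(k)=C(v)\cup\{c\}.
\]
ISO runs an auxiliary play of $\Game_\bt(\bs)$. When AIS chooses $t_\xi,u_\xi,u'_\xi$, let $C_\xi$ be the union of the sets $C(v)$ and $C(k)$ for which $A_v$, respectively $B_k$, meets $u_\xi\cup u'_\xi$. Then $(t_\xi,C_\xi)$ is a legal move in the auxiliary play. Let $Z_\xi$ be the reply of the winning strategy, and let
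\[
W_\xi=\{(\alpha,w)\in V:\alpha\in S\sd S',\ \Rang(w)\subseteq Z_\xi\}.
\]
The domain of $f_\xi$ is the union of $P$ and of those $A_v$ and $B_k$ which meet $\bigcup_{\eta\le\xi}(u_\eta\cup u'_\eta)$. It is the identity on $P$, and elsewhere
\[
f_\xi(v,\ell)=(v,\ell+\chi_{W_\xi}(v)),\qquad f_\xi(k,g)=(k,g\sd(W_\xi\cap Y_k)).
\]

Suppose $B_k\subseteq\Dom(f_\xi)$, where $k=(v,c)$. Then $Z_\xi$ satisfies $c$. If $v\notin W_\xi$, then $W_\xi\cap Y_k$ is empty. If $v\in W_\xi$, it is $\{v\cat x:x\in Z_\xi\cap X_c\}$, with $v$ added when $c$ is odd. In both cases it belongs to $G_k$. So $f_\xi$ is a permutation of its domain, and its range includes $u'_\xi$.

Clearly $f_\xi$ preserves $P,Q,E$ and their negations. It preserves $R$ and its negation because, for $v\in Y_k$, it adds $\chi_{W_\xi}(v)$ to both sides of the equation $\ell=\chi_g(v)$. Since $(\alpha,\langle\rangle)\in W_\xi$ iff $\alpha\in S\sd S'$, we have $e\in U_S\Leftrightarrow f_\xi(e)\in U_{S'}$ for $e\in\Dom(f_\xi)$.

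Finally, $\chi_{W_\xi}(v)$ is determined by the sets $Z_\xi\cap X_d$ for $d\in C(v)$, and $W_\xi\cap Y_k$ by the sets $Z_\xi\cap X_d$ for $d\in C(k)$. By the rules of the auxiliary game, $f_\xi$ therefore extends $f_\eta$ for $\eta<\xi$.
\end{proof}

\begin{conclusion}\label{reduction}
Theorem \ref{main} holds for $\lambda$ and $\bt$ provided that there is a parity system $\bs$ of size $\le\lambda$, with no solution, such that ISO wins $\Game_\bt(\bs)$.
\end{conclusion}

\begin{proof}
Clause (a) is Claim \ref{transfer}. An embedding of $M_S$ into $M_{S'}$ is the identity by Claim \ref{rigid}. Then $U_S=U_{S'}$, so $S=S'$.
\end{proof}

\section{Regular cardinals}

We prove somewhat more than is needed for regular $\lambda$, since in \S3 the result is applied to $\kappa=\cf(\lambda)$.

\begin{choice}
In this section $\kappa$ is an infinite regular cardinal, and $T$ is a tree, of any cardinality, with no chain of cardinality $\kappa$. In particular all heights in $T$ are $<\kappa$.
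\end{choice}

\begin{definition}
A \emph{timed system} is a parity system together with a function $\tau:J\to\kappa$. We call $\tau(c)$ the \emph{time} of $c$. The \emph{bounded game} for this system and $T$ is played as in \ref{system}(3), except that the only demand on $C_\xi\subseteq J$ is that $\{\tau(c):c\in C_\xi\}$ is bounded in $\kappa$.
\end{definition}

\begin{definition}
1) A \emph{block} is a triple $(t,\beta,\gamma)$ with $t\in T$ and $\beta<\gamma<\kappa$. Its \emph{node} is $t$, its \emph{height} is $\hgt(t)$, its \emph{start} is $\beta$, its \emph{end} is $\gamma$ and its \emph{interval} is $[\beta,\gamma)$. It \emph{covers} the members of its interval.

2) A \emph{schedule with top $t$} is a set consisting of one block with node $s$ for each $s\le t$, such that the intervals of these blocks partition an ordinal $<\kappa$ and appear in the same order as their nodes. This ordinal is the \emph{length} of the schedule.
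\end{definition}

\begin{observation}\label{schedule}
During a play of a bounded game with the tree $T$, ISO can choose in move $\xi$ a schedule $\sigma_\xi\supseteq\bigcup_{\eta<\xi}\sigma_\eta$ with top $t_\xi$, whose length is greater than $\tau(c)$ for every $c\in C_\xi$.
\end{observation}

\begin{proof}
The nodes occurring in $\bigcup_{\eta<\xi}\sigma_\eta$ form an initial segment of $\{s:s<t_\xi\}$, a set of cardinality $<\kappa$. As $\kappa$ is regular, their intervals partition an ordinal $<\kappa$. Give the remaining nodes $s<t_\xi$, in order, consecutive intervals with one point each. Then give $t_\xi$ a sufficiently long interval.
\end{proof}

\begin{construction}\label{reg}
Assume $\kappa>\aleph_0$. We define a timed system whose variables are the blocks. For $\alpha<\kappa$, the conditions of time $\alpha$ are:
\begin{enumerate}
\item[(a)] an odd condition, whose scope is the set of blocks covering $\alpha$;
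\item[(b)] for each $\varepsilon<\kappa$, a free condition, whose scope is the set of blocks of height $\varepsilon$ and start $\le\alpha$;
\item[(c)] for each $s\in T$, an even condition, whose scope is
\[
\{(s,\beta,\gamma):\beta<\gamma\le\alpha\}\ \cup\ \{(t,\beta,\gamma):s<t,\ \beta\le\alpha<\gamma<\kappa\}.
\]
\end{enumerate}
The size of the system is at most $\kappa+|T|$.
\end{construction}

\begin{claim}\label{regwin}
ISO wins the bounded game for the system of \ref{reg}.
\end{claim}

\begin{proof}
ISO plays $Z_\xi=\sigma_\xi$, from \ref{schedule}. Let $c\in C_\xi$ have time $\alpha$. Exactly one block of $\sigma_\xi$ covers $\alpha$; let $t$ be its node. Also $\sigma_\xi$ has at most one block of each height. So $c$ is satisfied if it is of kind (a) or (b). If it is of kind (c), for the node $s$, note that $\sigma_\xi$ has a block with node $s$ and end $\le\alpha$ iff $s<t$. So $\sigma_\xi\cap X_c$ has two members if $s<t$, and none otherwise.

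Every block in $X_c$ has start $\le\alpha$, whereas every block added after move $\xi$ has start $>\alpha$. Hence the intersection with $X_c$ does not change later.
\end{proof}

\begin{claim}\label{regno}
The system of \ref{reg} has no solution.
\end{claim}

\begin{proof}
Suppose $Z$ is a solution. First,
\begin{enumerate}
\item[$(*)_1$] for each $\varepsilon<\kappa$, only finitely many blocks of $Z$ have height $\varepsilon$.
\end{enumerate}
Otherwise take $\aleph_0$ such blocks. Their starts are bounded by some $\alpha<\kappa$, contradicting (b).

Let $F_\varepsilon$ be the set of nodes of height $\varepsilon$ which are the node of an odd number of blocks of $Z$. It is finite by $(*)_1$. We show:
\begin{enumerate}
\item[$(*)_2$] if $\varepsilon<\zeta<\kappa$, then $|F_\varepsilon|$ is odd, and each $s\in F_\varepsilon$ is below an odd number of members of $F_\zeta$.
\end{enumerate}
By $(*)_1$, fewer than $\kappa$ blocks of $Z$ have height $\le\zeta$. Choose $\alpha<\kappa$ above all their ends, and let $H$ be the set of blocks of $Z$ covering $\alpha$. All members of $H$ have height $>\zeta$, and by (a), $H$ is finite of odd cardinality. For $s\in T$ let $n(s)$ be the number of members of $H$ whose node is strictly above $s$. If $\hgt(s)\le\zeta$, then every block of $Z$ with node $s$ has end $\le\alpha$. So condition (c) for $\alpha$ and $s$ says
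\[
s\in F_{\hgt(s)}\iff n(s)\text{ is odd}.
\]
A node of height $>\zeta$ has exactly one predecessor of each height $\le\zeta$. Therefore
\[
|H|=\sum_{\hgt(s)=\varepsilon}n(s),\qquad\text{and}\qquad
n(s)=\sum_{\substack{s'>s\\ \hgt(s')=\zeta}}n(s')\quad\text{when }\hgt(s)=\varepsilon .
\]
Reading these equations modulo $2$ gives $(*)_2$.

Distinct members of $F_\varepsilon$ have no common upper bound. So by $(*)_2$ the function $\varepsilon\mapsto|F_\varepsilon|$ from $\kappa$ to $\omega$ is non-decreasing. As $\cf(\kappa)>\aleph_0$, it is constant from some $\varepsilon_*$ on. Hence for $\varepsilon_*\le\varepsilon<\zeta<\kappa$ each member of $F_\varepsilon$ is below exactly one member of $F_\zeta$.

Fix $s\in F_{\varepsilon_*}$, and for $\varepsilon>\varepsilon_*$ let $s_\varepsilon$ be the member of $F_\varepsilon$ above $s$. If $\varepsilon_*<\varepsilon<\zeta$, then the member of $F_\zeta$ above $s_\varepsilon$ is above $s$, so it is $s_\zeta$. Thus the nodes $s_\varepsilon$ form a chain of cardinality $\kappa$, a contradiction.
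\end{proof}

\begin{claim}\label{timed}
Whether or not $\kappa>\aleph_0$, there is a timed system of size $\le\kappa+|T|$, with no solution, for which ISO wins the bounded game with the tree $T$.
\end{claim}

\begin{proof}
By \ref{regwin} and \ref{regno} we may assume $\kappa=\aleph_0$. For a schedule $\sigma$ of length $>n$ let $\sigma[n]=\langle p_0,\dots,p_n\rangle$, where $p_k$ is the block of $\sigma$ covering $k$. Let $I$ be the set of all such sequences. There is one odd condition, of time $0$, whose scope consists of the members of $I$ of length $1$. For each $\rho\in I$, of length $n$ say, there is an even condition of time $n$, whose scope consists of $\rho$ and its extensions in $I$ of length $n+1$.

ISO plays $Z_\xi=\{\sigma_\xi[n]:n<\text{the length of }\sigma_\xi\}$, with $\sigma_\xi$ from \ref{schedule}. Suppose $c\in C_\xi$ has time $n$. Then $Z_\xi$ contains exactly one sequence of each of the lengths $1,\dots,n+1$. These sequences extend one another, and no others of these lengths are added later. So $c$ is satisfied, and the intersection with $X_c$ does not change later.

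A solution would contain a sequence of length $1$, and with each of its members an extension by one term. This yields $\langle p_k:k<\omega\rangle$ with all its non-empty finite initial segments in $I$. As $p_k$ covers $k$ and the intervals are finite, $p_{k+1}\ne p_k$ for infinitely many $k$. For each such $k$ the node of $p_{k+1}$ is strictly above the node of $p_k$. So $T$ has an infinite chain, a contradiction.
\end{proof}

\begin{conclusion}\label{regular}
Theorem \ref{main} holds for regular $\lambda$. In particular the answer to Question \ref{q1} is yes, even if AIS chooses countably many elements in each move.
\end{conclusion}

\begin{proof}
The tree of a short $\lambda$-clock has no chain of cardinality $\lambda$ (take $\nu_t=1$). Apply \ref{timed} with $\kappa=\lambda$ to get $\bs$. In $\Game_\bt(\bs)$ we have $|C_\xi|<\lambda$, so every move of AIS is legal in the bounded game. Hence ISO wins $\Game_\bt(\bs)$, and \ref{reduction} applies. For the second sentence give every node the weight $\aleph_1$.
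\end{proof}

\section{Singular cardinals}

For singular $\lambda$ we start from a timed system for $\kappa=\cf(\lambda)$. It cannot be used as it stands, because a set of only $\kappa$ conditions may have unbounded times. We therefore build a second system, in which ISO can postpone the answer to a condition of time $i$ for as long as the play is small compared with the $i$-th term of a sequence cofinal in $\lambda$.

\begin{choice}
Until the end of the proof of \ref{singwin} we fix $\lambda>\kappa=\cf(\lambda)$, an increasing sequence $\langle\mu_i:i<\kappa\rangle$ of infinite cardinals with limit $\lambda$, and a short $\lambda$-clock $\bt=(T,\wt)$. A node $t$ is \emph{large} if $\wt(t)=\lambda$.
\end{choice}

\begin{observation}\label{chains}
If $b\subseteq T$ is a chain, then $|b|<\lambda$, fewer than $\kappa$ nodes of $b$ are large, and the weights of the other nodes of $b$ are bounded below $\lambda$.
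\end{observation}

\begin{proof}
For the first assertion take $\nu_t=1$ in \ref{game}(4). If the second or the third fails, we can choose distinct $t_i\in b$ with $\wt(t_i)>\mu_i$, for $i<\kappa$. (If the third fails, choose $t_i$ not large, with weight above $\mu_i$ and above the weights of the nodes already chosen.) Then $\nu_{t_i}=\mu_i$ contradicts shortness.
\end{proof}

\begin{definition}
1) For $t\in T$ let $h(t)$ be the least $i<\kappa$ such that $\hgt(t)<\mu_i$ and $\wt(s)\le\mu_i$ for every $s\le t$ which is not large.

2) Let $T^*$ be the set of $t\in T$ such that either $t$ is large, or $h(s)<h(t)$ for all $s<t$. It is a tree under the order of $T$.
\end{definition}

\begin{observation}\label{star}
The function $h$ is well defined, and $s\le t\Rightarrow h(s)\le h(t)$. The tree $T^*$ has no chain of cardinality $\kappa$.
\end{observation}

\begin{proof}
Applying \ref{chains} to the downward closure of a chain, we see that $h$ is defined and bounded below $\kappa$ on that chain. Monotonicity is clear. A chain in $T^*$ has fewer than $\kappa$ large nodes, and on its other nodes $h$ is one to one and bounded.
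\end{proof}

\begin{choice}\label{base}
By \ref{timed} and \ref{star}, fix a timed system $\bs^*$ for $\kappa$, of size $\le\lambda$ and with no solution, and a winning strategy for ISO in its bounded game with the tree $T^*$. The symbols $I,J,X_c,\tau$ refer to $\bs^*$, and $c,d$ range over $J$. Let $\theta_c=\mu_{\tau(c)}$.
\end{choice}

\begin{definition}
1) The set $\Pi_c$ of \emph{$c$-pieces} consists of:
\begin{enumerate}
\item[(a)] the \emph{waiting} pieces $(c,\varepsilon,\beta,\gamma)$, where $\varepsilon<\theta_c$ and $\beta<\gamma<\theta_c^+$; such a piece has \emph{stage} $\varepsilon$ and \emph{interval} $[\beta,\gamma)$;
\item[(b)] the \emph{final} pieces $p=(c,a,\beta)$, where $a\subseteq X_c$ satisfies $c$ (so $a$ is finite) and $\beta<\theta_c^+$; such a piece has \emph{stage} $\theta_c$, \emph{interval} $[\beta,\theta_c^+)$ and \emph{answer} $a(p)=a$.
\end{enumerate}
In both cases $\beta$ is the \emph{start} of the piece, and the piece \emph{covers} the members of its interval.

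2) For $c,d\in J$, possibly equal, $\Pi_{c,d}$ is the set of $(p,q)\in\Pi_c\times\Pi_d$ such that, if $p$ and $q$ are both final, then $a(p)\cap X_d=a(q)\cap X_c$.
\end{definition}

\begin{construction}\label{sing}
We define a parity system $\bs$. Its variables are the members of all the sets $\Pi_c$ and $\Pi_{c,d}$. Below, $c,d\in J$, $\alpha<\theta_c^+$, $\beta<\theta_d^+$, $\varepsilon\le\theta_c$ and $\zeta\le\theta_d$. The conditions are:
\begin{enumerate}
\item[(a)] for $c,\alpha$, an odd condition with scope $\{p\in\Pi_c:p\text{ covers }\alpha\}$;
\item[(b)] for $c,\alpha,\varepsilon$, a free condition whose scope is the set of $p\in\Pi_c$ of stage $\varepsilon$ and start $\le\alpha$;
\item[(c)] for $c,\alpha,\varepsilon,d,\beta,\zeta$, a free condition whose scope is the set of $(p,q)\in\Pi_{c,d}$ such that $p$ has stage $\varepsilon$ and start $\le\alpha$, and $q$ has stage $\zeta$ and start $\le\beta$;
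\item[(d)] for $c,d,\beta$ and $p\in\Pi_c$, an even condition with scope
\[
\{p\}\cup\{(p,q):(p,q)\in\Pi_{c,d},\ q\text{ covers }\beta\};
\]
\item[(e)] for $c,d,\alpha$ and $q\in\Pi_d$, an even condition with scope
\[
\{q\}\cup\{(p,q):(p,q)\in\Pi_{c,d},\ p\text{ covers }\alpha\}.
\]
\end{enumerate}
The size of $\bs$ is at most $\lambda$.
\end{construction}

\begin{claim}\label{singno}
The system $\bs$ has no solution.
\end{claim}

\begin{proof}
Suppose $Z$ is a solution. We find a solution of $\bs^*$. As $\theta_c^+$ is regular, we have:
\begin{enumerate}
\item[$(*)_1$] if $L\subseteq\Pi_c$ and $|L|\le\theta_c$, then for every large enough $\alpha<\theta_c^+$ the members of $L$ covering $\alpha$ are exactly the final ones.
\end{enumerate}
Countable subsets of $\theta_c^+$ and of $\theta_d^+$ are bounded, so conditions (b) and (c) give:
\begin{enumerate}
\item[$(*)_2$] $Z\cap\Pi_c$ has finitely many members of each stage, and $Z\cap\Pi_{c,d}$ has finitely many members with each pair of stages.
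\end{enumerate}
Let $F_c$ be the set of final pieces in $Z\cap\Pi_c$, and let $F_{c,d}$ be the set of pairs of final pieces in $Z\cap\Pi_{c,d}$. By $(*)_2$ these sets are finite, and $|Z\cap\Pi_c|\le\theta_c$. Apply $(*)_1$ to $Z\cap\Pi_c$ and use condition (a) for a large enough $\alpha$. We get:
\begin{enumerate}
\item[$(*)_3$] $|F_c|$ is odd.
\end{enumerate}

Fix $c,d$ and any final $p\in\Pi_c$. The set $L=\{q\in\Pi_d:(p,q)\in Z\}$ has finitely many members of each stage by $(*)_2$, so $|L|\le\theta_d$. Apply $(*)_1$, with $d$ in place of $c$, to $L$, and use condition (d) for $p$ and a large enough $\beta$. This gives the first half of the next statement. The second half follows in the same way from condition (e).
\begin{enumerate}
\item[$(*)_4$] A final $p\in\Pi_c$ is in $F_c$ iff $|\{q:(p,q)\in F_{c,d}\}|$ is odd. A final $q\in\Pi_d$ is in $F_d$ iff $|\{p:(p,q)\in F_{c,d}\}|$ is odd.
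\end{enumerate}

Let $a_c\subseteq X_c$ be the symmetric difference of the sets $a(p)$, taken over all $p\in F_c$. Each term satisfies $c$, and by $(*)_3$ the number of terms is odd. So $a_c$ satisfies $c$. If $x\in X_c\cap X_d$, then $(*)_4$ and the definition of $\Pi_{c,d}$ give, in $\mathbb Z_2$,
\[
\chi_{a_c}(x)=\sum_{(p,q)\in F_{c,d}}\chi_{a(p)}(x)=\sum_{(p,q)\in F_{c,d}}\chi_{a(q)}(x)=\chi_{a_d}(x).
\]
Hence $Z^*=\bigcup_{c\in J}a_c$ has $Z^*\cap X_c=a_c$ for every $c$. So $Z^*$ is a solution of $\bs^*$, contradicting \ref{base}.
\end{proof}

\begin{claim}\label{singwin}
ISO wins $\Game_\bt(\bs)$.
\end{claim}

\begin{proof}
Let $t_\xi,C_\xi$ be the choices of AIS in move $\xi$; so $C_\xi$ is a set of conditions of $\bs$.

\medskip\noindent\emph{Step A: the size of the play.}
Let $i_\xi$ be the least $i<\kappa$ such that $i\ge h(t_\xi)$ and $|C_\eta|\le\mu_i$ for all $\eta\le\xi$. To see that it exists, note that if $\eta\le\xi$ and $t_\eta$ is not large, then
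\[
|C_\eta|<\wt(t_\eta)+\aleph_0\le\mu_{h(t_\xi)}.
\]
By \ref{chains} there are fewer than $\kappa$ other moves $\eta\le\xi$, and in each of them $|C_\eta|<\lambda$. So $i_\xi$ exists. It is non-decreasing in $\xi$. Since $\xi\le\hgt(t_\xi)<\mu_{h(t_\xi)}$, we have:
\begin{enumerate}
\item[$(*)_1$] if $\tau(c)\ge i_\xi$, then $\xi<\theta_c$ and $|C_\xi|\le\theta_c$.
\end{enumerate}

Let $j_\xi=\sup\{i_\eta:\eta<\xi\}$, with $j_0=0$. Call $\xi$ a \emph{jump} if $j_\xi<i_\xi$.
\begin{enumerate}
\item[$(*)_2$] If $\xi$ is a jump, there is $t^*_\xi\in T^*$ such that $t^*_\xi\le t_\xi$ and $t_\eta<t^*_\xi$ for all $\eta<\xi$.
\end{enumerate}
If $t_\xi$ is large, let $t^*_\xi=t_\xi$. Otherwise $\max\{j_\xi,h(t_\xi)\}$ meets the demands on $i_\xi$, so $h(t_\xi)=i_\xi$, because $\xi$ is a jump. Let $t^*_\xi$ be the least $s\le t_\xi$ with $h(s)=i_\xi$. It is in $T^*$. For $\eta<\xi$, the node $t_\eta$ is comparable with $t^*_\xi$ and $h(t_\eta)\le i_\eta<i_\xi$, so $t_\eta<t^*_\xi$.

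\medskip\noindent\emph{Step B: the auxiliary play.}
ISO runs a play of the bounded game for $\bs^*$ and $T^*$, with one move for each jump $\xi$. In that move AIS is made to choose $t^*_\xi$ and $\{c\in J:\tau(c)<i_\xi\}$, which is legal by $(*)_2$. The strategy fixed in \ref{base} replies with a set $Z^*_\xi\subseteq I$. For $\tau(c)<i_\xi$ put $a_c=Z^*_\xi\cap X_c$.

By the rules of the bounded game, $a_c$ satisfies $c$ and is not changed at later jumps. If $a_c$ and $a_d$ are both defined, then they are the intersections of one reply with $X_c$ and $X_d$. So:
\begin{enumerate}
\item[$(*)_3$] $a_c\cap X_d=a_d\cap X_c$ whenever $a_c$ and $a_d$ are defined.
\end{enumerate}
If $\xi$ is the first move with $\tau(c)<i_\xi$, then $j_\xi\le\tau(c)$. So $\xi$ is a jump and $a_c$ is defined in that move.

\medskip\noindent\emph{Step C: the reply.}
We say that a condition of $\bs$ \emph{mentions} the following pairs, in the notation of \ref{sing}:
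\begin{itemize}
\item for kinds (a) and (b), the pair $(c,\alpha)$;
\item for kind (c), the pairs $(c,\alpha)$ and $(d,\beta)$;
\item for kind (d), the pairs $(c,\text{the start of }p)$ and $(d,\beta)$;
\item for kind (e), the pairs $(c,\alpha)$ and $(d,\text{the start of }q)$.
\end{itemize}
For each $c\in J$, ISO builds a growing set $W_c\subseteq\Pi_c$, beginning with the empty set and taking unions at limits. Its members have distinct stages, and their intervals partition an initial segment of $\theta_c^+$. In move $\xi$, let $\delta$ be this initial segment. There are three cases.

If $\tau(c)\ge i_\xi$, ISO adds a waiting piece $(c,\xi,\delta,\gamma)$. Here $\gamma<\theta_c^+$ is chosen above $\delta$ and above every $\alpha$ such that $(c,\alpha)$ is mentioned by a member of $C_\xi$.

If $\xi$ is the first move with $\tau(c)<i_\xi$, ISO adds the final piece $(c,a_c,\delta)$.

Otherwise $W_c$ already has a final piece, and ISO adds nothing.

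In the first two cases $W_c$ consisted of at most $\theta_c$ waiting pieces, so indeed $\delta<\theta_c^+$. In the first case, $(*)_1$ shows that $\xi$ is a possible stage and that $\gamma$ exists. Having done this for every $c$, ISO plays
\[
Z_\xi=\bigcup_{c\in J}W_c\ \cup\bigcup_{c,d\in J}(W_c\times W_d).
\]
By $(*)_3$ we have $W_c\times W_d\subseteq\Pi_{c,d}$, so $Z_\xi$ is a set of variables of $\bs$.

\medskip\noindent\emph{Step D: the reply is legal.}
At the end of move $\xi$, if $(c,\alpha)$ is mentioned by a member of $C_\xi$, then exactly one piece of $W_c$ covers $\alpha$. So $Z_\xi$ satisfies the members of $C_\xi$ of kind (a). It meets the scope of a condition of kind (b) or (c) in at most one variable, as the members of each $W_c$ have distinct stages. It meets the scope of a member of $C_\xi$ of kind (d) in two variables if $p\in W_c$, and in none otherwise. Kind (e) is symmetric.

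It remains to see that these intersections do not change later. Consider a variable in the scope of a member of $C_\xi$. By inspection of \ref{sing}, each piece occurring in this variable is a $c$-piece with start $\le\alpha$, for some pair $(c,\alpha)$ mentioned by that condition. But a piece added to $W_c$ after move $\xi$ has start $>\alpha$. So the variable belongs to a later reply iff it belongs to $Z_\xi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For regular $\lambda$ use \ref{regular}. For singular $\lambda$ use \ref{singno}, \ref{singwin} and \ref{reduction}.
\end{proof}

\begin{conclusion}
Let $\lambda$ be an uncountable cardinal. In each of the following cases there are $2^\lambda$ rigid, pairwise non-embeddable models of cardinality $\lambda$, in a finite relational vocabulary, any two of which are equivalent in the sense indicated.
\begin{enumerate}
\item[(1)] $T$ is a given tree of cardinality $\le\lambda$ with no chain of cardinality $\lambda$. The models are equivalent for the game timed by $T$ with one element in each move, and even with fewer than $\lambda$ elements in each move if $\lambda$ is regular.
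\item[(2)] The models are equivalent, simultaneously, for all the games of length $\zeta<\cf(\lambda)$ with fewer than $\lambda$ elements in each move, and for all the games of length $\zeta<\lambda$ with fewer than $\mu$ elements in each move, where $2\le\mu<\lambda$.
\item[(3)] $\cf(\lambda)>\aleph_0$, and the models are $L_{\infty,\lambda}$-equivalent.
\end{enumerate}
In particular the answer to Question \ref{q2} is yes.
\end{conclusion}

\begin{proof}
For (1), give all nodes the weight $2$, or the weight $\lambda$ if $\lambda$ is regular. This clock is short.

For (2), each of the games listed is given by a short $\lambda$-clock, namely the ordinal $\zeta$ with a constant weight. There are $\lambda$ such clocks, so their disjoint union is again a short $\lambda$-clock.

Clause (3) follows from (2) with $\zeta=\omega$, by the back and forth criterion: if ISO wins the game of length $\omega$ with fewer than $\lambda$ elements in each move, then the two models are $L_{\infty,\lambda}$-equivalent (see \cite{Di}).
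\end{proof}

\end{document}
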